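# Uniqueness of Equilibrium with Multinational Production and Variable Markups

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper proves a uniqueness theorem for many-country economies with monopolistic competition and free entry. The question arises in quantitative work on multinational firms, where counterfactual equilibria are computed without a guarantee that they are the only ones. We treat the multipliers of consumers' budget constraints as prices in their own right, and compare two equilibria at the geometric mean of their prices. Equilibrium prices are shown to be unique when inputs substitute with elasticity at least one half, and when the pass-through of offshore costs into prices is at least one half. There is no restriction on the numbers of countries and factors, on trade costs, or on the distribution of productivity. Both thresholds are sharp. As an application, we show that the model of Arkolakis, Ramondo, Rodríguez-Clare and Yeaple, with balanced current accounts, has exactly one equilibrium.

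## 1 Introduction

This paper asks when a world economy whose firms may innovate in one country, produce in a second and sell in a third has a unique equilibrium. A standard quantitative model of this kind is that of Arkolakis, Ramondo, Rodríguez-Clare and Yeaple (2018), hereafter ARRY. It is used to predict how wages and the location of innovation respond to changes in the costs of trade and multinational production. Such predictions are ambiguous if there are several equilibria. Multiplicity is a real concern here, because firms operate under increasing returns and profits flow across borders. To our knowledge, no uniqueness theorem is available for this model with general frictions.

A useful theorem should meet two requirements. First, it should allow any number of asymmetric countries and any pattern of frictions, since these are calibrated to data. Second, it should survive common changes to the model, such as several factors, variable markups, or discrete choices of plant locations.

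The second requirement leads us to additively separable preferences. The inverse demand for a variety sold in market $k$ is then

$$P=B_k\,u'(q), \tag{1}$$

where $q$ is the quantity and $u$ may depend on the variety and the market. The number $B_k$ is the reciprocal of a Lagrange multiplier, and it adjusts so that the buyer's budget is exhausted. Constant elasticity of substitution (CES) demand is the case $u'(q)=q^{-1/\sigma}$ with $\sigma>1$. Other choices give the variable markups of Krugman (1979) and Zhelobodko et al. (2012).

Uniqueness in trade models has mostly been obtained from gross substitutability or contraction: see Alvarez and Lucas (2007) for the Eaton–Kortum model, Allen, Arkolakis and Takahashi (2020) for one-sector gravity models, and Allen, Arkolakis and Li (2024) for systems whose matrix of elasticities has a small spectral radius. Kucheryavyy, Lyn and Rodríguez-Clare (2023) treat several industries with scale economies, and obtain uniqueness with two countries or with frictionless trade. These methods are hard to apply to multinational production. A rise in the wage of innovators in one country reduces entry there, and so can *lower* the demand for production workers in the countries that host its firms.

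For perfectly competitive economies, Mas-Colell (1991) obtains uniqueness when utilities and single-output technologies allow at least as much substitution as Cobb–Douglas functions. The threshold of one half is already known for CES exchange economies. Codenotti et al. (2005) reach it through a convex program in powers of the prices, and Jain and Varadarajan (2006) extend the convex programming approach to constant-returns production. Toda and Walsh (2024) survey the field. The technologies considered here involve fixed costs, market power, discrete choices and joint sales to many markets, and are not of the CES type.

We therefore study a *dual economy*, in which $B_k$ is the price of an additional commodity and firms take all prices as given. This uses the observation of Spence (1976) and Dhingra and Morrow (2019) that monopolistic competition rewards $qu'(q)$ rather than $u(q)$. With one consumer, that observation turns equilibrium into an optimization problem. With many countries incomes are endogenous, and a further argument is needed. Ours rests on an inequality for profits at geometric mean prices, which survives both integration over heterogeneous firms and maximization over their choices. We show that it implies uniqueness, and that it holds whenever pass-through and input substitution are at least one half.

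Section 2 describes the economy. Section 3 introduces the dual economy and states the main theorem. Section 4 applies it to the ARRY model, and Section 5 shows that the thresholds cannot be lowered. The proofs are given in the Appendix.

## 2 Monopolistic competition with many countries

Let $\mathcal G$ be a finite set of competitively traded goods, with price vector $w\gg0$. These include all factors of production, distinguished by location. A *unit cost function* $c(w)$ is positive, differentiable, nondecreasing and homogeneous of degree one. The corresponding input bundle is $\nabla c(w)$.

There are $N$ households, typically one for each country. Household $n$ chooses its supply $y_n$ from a compact set $\mathcal Y_n\subset\mathbb R_+^{\mathcal G}$ containing a nonzero vector, and earns

$$Y_n=w\cdot y_n=\max_{y\in\mathcal Y_n}w\cdot y. \tag{2}$$

This covers fixed endowments, ownership of foreign factors, and the sorting of heterogeneous workers into occupations.

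Household $n$ buys in a finite nonempty set $\mathcal K_n$ of markets. These sets are disjoint, and $\mathcal K$ denotes their union. Demand within a market is given by (1). Put $r(q)=qu'(q)$ and $r(0)=0$, and let $Z_k$ be the integral of $r(q)$ over the varieties bought in market $k$. Spending in that market is then $B_kZ_k$. We assume that

$$B_kZ_k=\frac{\beta_kZ_k^{\gamma_k}}{\sum_{m\in\mathcal K_n}\beta_mZ_m^{\gamma_m}}\;Y_n,\qquad k\in\mathcal K_n, \tag{3}$$

where $\beta_k>0$ and $|\gamma_k|<1$.

With one market per household, (3) is just the budget constraint, so arbitrary additive preferences are allowed. With $\gamma_k=0$ it describes Cobb–Douglas preferences over CES sectors. If sectors with elasticities $\sigma_k$ are instead combined with elasticity $\zeta$, then $\gamma_k=\sigma_k(\zeta-1)/\{(\sigma_k-1)\zeta\}$, and our assumption reads $\sigma_k/(2\sigma_k-1)<\zeta<\sigma_k$.

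An entrant pays an entry cost, learns its characteristics, and decides where to produce and sell. We describe these decisions by a *plan* $a$, which is contingent on the characteristics drawn. The set of plans is arbitrary. A plan has three parts.

1. A *home cost* $f_a(w)$, which is a unit cost function. It comprises the entry cost and all other expected expenses incurred in the same input bundle, whether fixed or variable.
2. A nonnegative vector $z_a$ describing the output of that bundle. Its entry $z_{ak}$ is the expected total of $r(q)$ over the products made with the bundle and sold in market $k$. The quantities of these products are part of the plan.
3. A measure $\nu_a$ on a set of further *product lines*, giving their expected numbers. Line $\ell$ sells in market $k(\ell)$ and faces demand (1) with $u=u_\ell$. Its marginal cost is a unit cost function $c_\ell(w)$, which incorporates productivity and iceberg frictions.

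The lines represent offshore production, or any other production whose input mix differs from that of entry. The operating profit of a line is

$$\pi_\ell=\sup_{q\ge0}\,\{B_{k(\ell)}r_\ell(q)-c_\ell(w)q\}. \tag{4}$$

## 3 The dual economy and its properties

A firm in (4) behaves as a competitive supplier of $r_\ell(q)$ units of a commodity whose price is $B_{k(\ell)}$. We accordingly take $\mathcal J=\mathcal G\cup\mathcal K$ as the set of commodities and $p=(w,B)$ as the price vector. All vectors are extended to $\mathcal J$ by zeros. The expected return of plan $a$, gross of its home cost, is

$$\Pi_a(p)=p\cdot z_a+\int\pi_\ell(p)\,d\nu_a(\ell).$$

We allow $z_a$ to be any vector in $\mathbb R_+^{\mathcal J}$. A competitive constant-returns industry is then a plan with no lines, so input–output networks among competitive goods are included.

Let $e_k$ be the $k$th unit vector. If the lines of plan $a$ are run at quantities $q_\ell$, its output and input vectors are

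$$o_a=z_a+\int r_\ell(q_\ell)\,e_{k(\ell)}\,d\nu_a,\qquad x_a=\nabla f_a(w)+\int q_\ell\nabla c_\ell(w)\,d\nu_a .$$

An *equilibrium* consists of prices $p\gg0$, supplies $y_n$, numbers $Z_k>0$, a measure $M$ of entrants on the set of plans, and their line quantities, such that:

- (E1) Equations (2) and (3) hold.
- (E2) $\Pi_a(p)\le f_a(w)$ for every plan. For $M$-almost every plan equality holds, and almost every line quantity attains (4).
- (E3) Markets clear: $\sum_ny_n+\int o_a\,dM=Z+\int x_a\,dM$.

The integrals in (E3) are understood to exist and be finite. In the coordinates $\mathcal K$, (E3) restates the definition of $Z_k$.

We impose two conditions. Call a unit cost function *admissible* if

$$\sum_j\sqrt{w_j\tilde w_j}\;\partial_jc(w)\ \ge\ \sqrt{c(w)c(\tilde w)}\qquad\text{for all }w,\tilde w\gg0. \tag{5}$$

- (A1) All the functions $f_a$ and $c_\ell$ are admissible.
- (A2) For every line, $h_\ell=1/u_\ell'$ is positive and concave on $(0,\infty)$, with a positive derivative.

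Lemma 1 shows that every nested CES cost function with elasticities of at least $1/2$ is admissible.

Condition (A2) is a bound on pass-through. The first-order condition in (4) can be written as $c=(h-qh')P^2/B$, and the derivative of $h-qh'$ is $-qh''$. Since $q$ falls as $c$ rises, concavity of a smooth $h$ amounts to

$$\partial\log P/\partial\log c\ \ge\ 1/2 .$$

It holds for CES demand, and more generally for $u'(q)=(q+q_0)^{-1/\sigma}$ with $q_0\ge0$. No such condition is placed on products made with the home bundle.

Two commodities are *linked* in an equilibrium if both are traded by the same household, or by each plan in a set of positive $M$-measure. The equilibrium is *connected* if any two of its traded commodities are joined by a chain of links. This only excludes groups of agents that make no payments to one another.

**Theorem 1.** *Suppose that (A1) and (A2) hold. Consider two equilibria, the second marked by tildes. Then $\tilde Z=Z$, and $\tilde p_j/p_j$ takes the same value at any two commodities that are linked in the first equilibrium.*

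*In particular, if the first equilibrium is connected, there is a $t>0$ such that $\tilde Y_n=tY_n$ for every household and $\tilde p_j=tp_j$ for every commodity traded in it.*

The proof is given in the Appendix. Under CES demand, utility is a function of $Z$, so welfare is also unique. The measure $M$ need not be unique, since two plans may be perfect substitutes. The following examples illustrate the scope of the theorem.

**Example 1** (Trade with arbitrary variable markups). Let each country have one kind of labor and arbitrary additive preferences. Let firms pay all their costs in the labor of their own country. No lines are needed, and each $f_a$ is a multiple of one wage, so (A1) and (A2) hold automatically. Relative wages are therefore unique whenever the trade network is connected. This holds for any number of asymmetric countries, any demand curves, any distribution of productivity and any export costs. It remains true with several factors, provided that entry and production within an industry use the same admissible bundle, as in Bernard, Redding and Schott (2007).

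**Example 2** (Discrete choice of locations). Following Antràs, Fort and Tintelnot (2017), let a firm with productivity $\varphi$ choose a set $S$ of source countries, at a fixed cost paid in home labor. Its marginal cost is

$$c(w)=\varphi^{-1}\Big(\sum_{l\in S}T_l\,w_l^{-\theta}\Big)^{-1/\theta},\qquad\theta>0.$$

This is a CES function with elasticity $1+\theta$. A plan specifies $S$ as a function of $\varphi$. Theorem 1 applies under any demand satisfying (A2), with all wages endogenous. The firm's combinatorial problem need not be solved, and its fixed cost may be an arbitrary function of $S$.

## 4 Uniqueness in the ARRY model

In the ARRY model, a firm from country $i$ draws a vector of productivities, one for each production location, from a multivariate Pareto distribution. It serves market $n$ from the cheapest location $l$, provided that it can cover a marketing cost paid in country $n$. Demand is CES. Workers sort between innovation and production, whose wages in country $i$ are $v_i$ and $w_i$.

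The parameters satisfy $\theta>\sigma-1>0$, $0\le\rho<1$ and $1<\kappa<\infty$. The labor forces $\bar L_i$ and entry requirements $F_i$ are positive. Technology and the costs of trade and multinational production enter through constants $A_{iln}\ge0$. We assume $A_{iin}>0$, so that exporting from home is possible. Put $\eta=(\sigma-1)/(\sigma\theta)$ and

$$Y_i=\bar L_i(v_i^\kappa+w_i^\kappa)^{1/\kappa},\qquad L_i^e=\frac{\partial Y_i}{\partial v_i},\qquad L_i^p=\frac{\partial Y_i}{\partial w_i},\qquad M_i=\frac{L_i^e}{F_i},$$

$$\Psi_{in}=\Big\{\sum_l(A_{iln}w_l^{-\theta})^{1/(1-\rho)}\Big\}^{1-\rho},\qquad \psi_{iln}=\Big(\frac{A_{iln}w_l^{-\theta}}{\Psi_{in}}\Big)^{1/(1-\rho)},\qquad X_{in}=\frac{M_i\Psi_{in}}{\sum_jM_j\Psi_{jn}}\,Y_n .$$

Here $M_i$ is the mass of entrants in $i$, $X_{in}$ is their revenue in $n$, and $\psi_{iln}$ is the share of it produced in $l$. With balanced current accounts, an equilibrium is a positive solution $(v,w)$ of

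$$v_iL_i^e=\eta\sum_nX_{in},\qquad w_lL_l^p=\theta\eta\sum_{i,n}\psi_{iln}X_{in}+(1-\eta-\theta\eta)Y_l \tag{6}$$

for all $i$ and $l$. The last term is spending on marketing. Trade itself need not balance, because profits cross borders.

**Theorem 2.** *For every number of countries and all parameters as above, system (6) has exactly one positive solution up to a common factor. Entry, trade shares and multinational production shares are thus uniquely determined.*

The marketing cost is a fixed cost that is not paid in the home bundle. The proof handles it by representing all the expected sales of an entrant in one market as a single line with isoelastic demand.

The same representation can be made sector by sector. Theorem 1 therefore also covers versions of the model with Cobb–Douglas preferences over sectors that have their own $\sigma$, $\theta$ and $\rho$. It likewise covers versions in which innovation, production and marketing use different admissible bundles of factors.

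## 5 Sharpness of the conditions

Neither threshold in Theorem 1 can be lowered, even with two symmetric countries and identical firms.

**Theorem 3.** *Let $0<s<1/2$. Each of the following classes contains a two-country economy with at least three connected equilibria that have different relative wages.*

*(a) Condition (A1) holds, and every line has constant pass-through $s$.*

*(b) Demand is CES with any given $\sigma>1$, marginal costs are admissible, and home costs are CES functions with elasticity $s$.*

*In class (b) with $s=0$, there is an economy with a continuum of equilibrium relative wages.*

The last economy is one of horizontal investment: a firm enters in one country and pays a fixed plant cost in the other. Thus the Pareto distribution in Theorem 2 cannot be replaced by an arbitrary one when fixed costs are paid in the host country. By Example 2, the distribution is immaterial when they are paid at home.

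**Example 3** (Pass-through of one third). The equilibrium relative wages $x$ of the economies in Theorem 3 are the positive roots of

$$x^{1-s}-x^s=\delta(x-1), \tag{7}$$

where $\delta>0$ measures the cost of entry in foreign labor. For $s=1/3$ and $\delta=2/7$, the values $x=1/8$, $1$ and $8$ are all equilibria.

## 6 Concluding remarks

We have shown that free entry, multinational production and variable markups do not by themselves create multiple equilibria. Within the class studied, multiplicity requires low pass-through of offshore costs or weak substitution between inputs, and the boundary is one half in both cases. In particular, any solution of the ARRY system is its only solution.

The proof uses the fact that each household spends exactly its factor income, and that differentiated products are sold only to households. It does not cover tariffs, exogenous deficits or migration. Nor does it cover differentiated intermediate inputs, which are a known source of multiplicity (Krugman and Venables, 1995).

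## Appendix: Proofs

Given price vectors $p$ and $\tilde p$, write $\bar p_j=\sqrt{p_j\tilde p_j}$ and $\bar p=(\bar w,\bar B)$. Put $g_j=\sqrt{\tilde p_j/p_j}$, so that $\bar p_j=g_jp_j$ and $\tilde p_j=g_j^2p_j$. A tilde on a function of prices denotes its value at $\tilde p$. For $z\ge0$, the Cauchy–Schwarz inequality gives

$$\bar p\cdot z\le\sqrt{(p\cdot z)(\tilde p\cdot z)}, \tag{8}$$

with equality only if $g$ is constant on the support of $z$.

**Lemma 1.** *CES cost functions with elasticity $\zeta\ge1/2$ are admissible. If $C$ and $c_1,\dots,c_m$ are admissible, then so is $C(c_1,\dots,c_m)$.*

*Proof.* Let $s_j=w_j\partial_jc(w)/c(w)$ be the cost shares. Inequality (5) says that $(\sum_js_jg_j)^2\ge\tilde c/c$. The left side is the $s$-weighted power mean of order $1/2$ of the numbers $g_j^2$. For a CES function, the right side is their $s$-weighted power mean of order $1-\zeta\le1/2$. The first claim follows from the monotonicity of power means.

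For the second, the chain rule and two applications of (5) give

$$\sum_i\partial_iC\;\bar w\cdot\nabla c_i\ \ge\ \sum_i\partial_iC\,\sqrt{c_i\tilde c_i}\ \ge\ \sqrt{C\tilde C}.\qquad\square$$

### A.1 Proof of Theorem 1

We show that at the prices $\bar p$ no plan used in either equilibrium makes a profit. We also show that each household's purchases, summed over the two equilibria, cost at least as much as its supplies are worth. Market clearing then forces equality throughout. We begin with one lemma for firms and one for households.

**Lemma 2** (Product lines). *Let a line satisfy (A1) and (A2), let $q$ attain (4) at $p$, and suppose that $\tilde\pi<\infty$. Then*

$$\bar B\,r(q)-q\,\bar w\cdot\nabla c(w)\ \le\ \sqrt{\pi\tilde\pi}. \tag{9}$$

*Moreover, $\pi>0$ if $q>0$.*

*Proof.* The case $q=0$ is trivial, so let $q>0$. Put $b=h'(q)>0$ and $d=h(q)-qb$. Since $r(q)=q/h(q)$, the first-order condition gives

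$$c=\frac{Bd}{h(q)^2},\qquad \pi=\frac{Bq}{h(q)}-cq=\frac{Bbq^2}{h(q)^2}. \tag{10}$$

Hence $d>0$ and $\pi>0$.

By concavity, $h(\xi)\le d+b\xi$ for every $\xi>0$. Thus $\tilde\pi\ge\tilde B\xi/(d+b\xi)-\tilde c\xi$, which rearranges to

$$\tilde B\le d\tilde c+b\tilde\pi+d\tilde\pi/\xi+b\tilde c\,\xi .$$

Taking the infimum over $\xi$ yields $\sqrt{\tilde B}\le\sqrt{d\tilde c}+\sqrt{b\tilde\pi}$. Multiply by $\sqrt B\,q/h(q)$ and use (10) to obtain

$$\bar B\,r(q)\le q\sqrt{c\tilde c}+\sqrt{\pi\tilde\pi}.$$

Finally, $\sqrt{c\tilde c}\le\bar w\cdot\nabla c(w)$ by (5). $\square$

**Lemma 3** (Households). *For any two equilibria and any household $n$,*

$$\sum_{k\in\mathcal K_n}\bar B_k(Z_k+\tilde Z_k)\ \ge\ 2\sqrt{Y_n\tilde Y_n}\ \ge\ \bar w\cdot(y_n+\tilde y_n). \tag{11}$$

*If both inequalities are equalities, then $\tilde Z_k=Z_k$ on $\mathcal K_n$, and $g_j^2=\tilde Y_n/Y_n$ whenever $j\in\mathcal K_n$ or $y_{nj}>0$.*

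*Proof.* Put $E_k=B_kZ_k$ and $t_k=\sqrt{\tilde Z_k/Z_k}$. By (3), there is a $\mu>0$ such that $\tilde E_k=\mu E_kt_k^{2\gamma_k}$ for all $k\in\mathcal K_n$. Since $|\gamma_k|<1$,

$$\bar B_k(Z_k+\tilde Z_k)=\sqrt{E_k\tilde E_k}\,(t_k+t_k^{-1})\ \ge\ \sqrt{E_k\tilde E_k}\,(t_k^{\gamma_k}+t_k^{-\gamma_k})=\mu^{-1/2}\tilde E_k+\mu^{1/2}E_k,$$

with equality only if $t_k=1$. The right side sums to $\mu^{-1/2}\tilde Y_n+\mu^{1/2}Y_n\ge2\sqrt{Y_n\tilde Y_n}$. This proves the first inequality. If it is an equality, then every $t_k=1$. It follows that $\tilde B_k=\mu B_k$ and $\mu=\tilde Y_n/Y_n$.

By (2), $\tilde w\cdot y_n\le\tilde Y_n$. Hence (8) gives $\bar w\cdot y_n\le\sqrt{Y_n\tilde Y_n}$, with equality only if $g_j^2=\tilde Y_n/Y_n$ on the support of $y_n$. The same bound holds for $\tilde y_n$, which proves the second inequality. $\square$

*Proof of Theorem 1.* For $M$-almost every plan, (8), (9) and (5) give the first inequality below:

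$$\begin{aligned}
\bar p\cdot(o_a-x_a)&\le\sqrt{(p\cdot z_a)(\tilde p\cdot z_a)}+\int\sqrt{\pi_\ell\tilde\pi_\ell}\,d\nu_a-\sqrt{f_a\tilde f_a}\\
&\le\sqrt{\Pi_a\tilde\Pi_a}-\sqrt{f_a\tilde f_a}\ \le\ 0 .
\end{aligned} \tag{12}$$

The second is the Cauchy–Schwarz inequality, and the third follows from (E2) in both equilibria. Lemma 2 applies to almost every line because $\tilde\Pi_a\le\tilde f_a<\infty$. By symmetry, $\bar p\cdot(\tilde o_a-\tilde x_a)\le0$ for $\tilde M$-almost every plan.

Add the two market clearing conditions and value them at $\bar p$:

$$\int\bar p\cdot(o_a-x_a)\,dM+\int\bar p\cdot(\tilde o_a-\tilde x_a)\,d\tilde M=\sum_n\Big\{\sum_{k\in\mathcal K_n}\bar B_k(Z_k+\tilde Z_k)-\bar w\cdot(y_n+\tilde y_n)\Big\}.$$

The integrands on the left are nonpositive, and the summands on the right are nonnegative. Hence equality holds throughout (11) for every household, and throughout (12) for $M$-almost every plan.

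By Lemma 3, $\tilde Z=Z$, and $g_j^2=\tilde Y_n/Y_n$ on all the commodities that household $n$ trades in the first equilibrium. Its original purchases and supplies therefore have the same value at $\tilde p$. By (E3),

$$\int\tilde p\cdot(o_a-x_a)\,dM=\tilde p\cdot\Big(Z-\sum_ny_n\Big)=0. \tag{13}$$

It remains to show that $g$ is constant on the commodities traded by a plan. Fix a plan for which equality holds throughout (12), and put $G_a=\sqrt{\tilde f_a/f_a}$. Equality in the last step gives $\Pi_a=f_a$ and $\tilde\Pi_a=\tilde f_a$. Equality in the middle step then gives $\tilde p\cdot z_a=G_a^2\,p\cdot z_a$ and $\tilde\pi_\ell=G_a^2\pi_\ell$ for almost every line. Equality in (8), (5) and (9) now yields, respectively,

$$g_j=G_a\quad\text{whenever }z_{aj}>0, \tag{14}$$

$$f_aG_a=\sum_jw_j\,\partial_jf_a\;g_j, \tag{15}$$

$$R_\ell\,g_{k(\ell)}=\pi_\ell G_a+\sum_jq_\ell w_j\,\partial_jc_\ell\;g_j\quad\text{for almost every }\ell, \tag{16}$$

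where $R_\ell=B_{k(\ell)}r_\ell(q_\ell)$ is the revenue of the line.

By Euler's identity, the nonnegative weights on the right of (15) sum to $f_a$, and those on the right of (16) sum to $R_\ell$. Convexity of the square gives

$$f_aG_a^2\le\tilde w\cdot\nabla f_a(w),\qquad R_\ell\,g_{k(\ell)}^2\le\pi_\ell G_a^2+q_\ell\,\tilde w\cdot\nabla c_\ell(w). \tag{17}$$

Each of these is strict unless all the values averaged with positive weight coincide. Using (14), (17) and $\Pi_a=f_a$, we get

$$\tilde p\cdot o_a=G_a^2\,p\cdot z_a+\int R_\ell\,g_{k(\ell)}^2\,d\nu_a\ \le\ G_a^2\Pi_a+\int q_\ell\,\tilde w\cdot\nabla c_\ell(w)\,d\nu_a\ \le\ \tilde p\cdot x_a .$$

In view of (13), equality holds in (17) for almost every plan and almost every one of its lines. Every line with $q_\ell>0$ has $\pi_\ell>0$ by Lemma 2, so $G_a$ has positive weight in (16). Consequently, for $M$-almost every plan, $g_j=G_a$ whenever $o_{aj}+x_{aj}>0$. Thus $g$ takes the same value at linked commodities, and the theorem follows. $\square$

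### A.2 Proof of Theorem 2

We first prove uniqueness, by turning every solution of (6) into a connected equilibrium of one fixed economy of Section 3.

The goods are the $2N$ kinds of labor. Country $n$ has one market, and $\mathcal Y_n$ consists of the pairs $(L^e,L^p)\ge0$ of its own labor whose norm of order $\kappa/(\kappa-1)$ is at most $\bar L_n$. By Hölder's inequality, (2) gives the income and labor supplies of Section 4.

Put $\varepsilon=(1-\eta)/\eta$. The assumption $\theta>\sigma-1$ implies $\varepsilon>\theta$. There is one plan for each country $i$, with home cost $F_iv_i$ and $z_i=0$. It has one line for each market $n$, with

$$u'(q)=q^{-\eta},\qquad c_{in}(w)=\big(\Psi_{in}^{-1/\theta}\big)^{\theta/\varepsilon}\,w_n^{1-\theta/\varepsilon}.$$

Condition (A2) holds because $h(q)=q^\eta$ and $0<\eta<1$. The function $\Psi_{in}^{-1/\theta}$ is CES with elasticity $1+\theta/(1-\rho)$ and cost shares $\psi_{iln}$. Hence (A1) holds by Lemma 1.

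Solving (4), the revenue of this line is

$$R_{in}=(1-\eta)^\varepsilon B_n^{1+\varepsilon}c_{in}^{-\varepsilon}=(1-\eta)^\varepsilon B_n^{1+\varepsilon}\,w_n^{\theta-\varepsilon}\,\Psi_{in}.$$

Its profit is $\eta R_{in}$ and its cost is $\varepsilon\eta R_{in}$. The cost consists of a payment $\theta\eta\,\psi_{iln}R_{in}$ to production labor in each country $l$, and a further payment $(1-\eta-\theta\eta)R_{in}$ to production labor in $n$.

Given a solution of (6), choose $B_n>0$ so that $\sum_iM_iR_{in}=Y_n$, and put $Z_n=Y_n/B_n$. Then $M_iR_{in}=X_{in}$. Conditions (E1) and the $\mathcal K$-coordinates of (E3) hold by construction. The first equation in (6), divided by $M_i$, is (E2). The identity $L_i^e=F_iM_i$ and the second equation in (6) are the remaining coordinates of (E3).

Every plan sells in every market, and every household supplies both kinds of labor. The equilibrium is therefore connected and all goods are traded. By Theorem 1, any two solutions of (6) are proportional.

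We next prove existence. Write $\omega=(v,w)$. Let $S_j(\omega)$ and $D_j(\omega)$ be the left and right sides of the equation in (6) that corresponds to the wage $\omega_j$. These functions are positive and continuous, and

$$\sum_jD_j=\sum_jS_j=\sum_nY_n. \tag{18}$$

Put $Q_j=D_j/S_j$ and $\mu=\max_j\omega_jQ_j$. For $0<\tau<1$, the map $\omega_j\mapsto\max\{\tau,\omega_jQ_j/\mu\}$ sends $[\tau,1]^{2N}$ continuously into itself. By Brouwer's theorem it has a fixed point. There $Q_j\le\mu$ for all $j$, with equality whenever $\omega_j>\tau$.

We bound the fixed point away from zero. Below, $C$ and $c$ denote positive constants that do not depend on $\tau$.

An index $j$ attaining $\mu$ has $\omega_j=1$ and $Q_j=\mu$. For this index, $S_j\ge\min_i\bar L_i/2$. Also $c\le\sum_nY_n\le C$, so (18) gives $\mu\le C$. Hence every $Q_j\le C$. For innovation labor this reads

$$v_i\ \ge\ c\sum_n\frac{\Psi_{in}Y_n}{\sum_jM_j\Psi_{jn}}, \tag{19}$$

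where $M_j\le\bar L_j/F_j$.

Let $l$ be a country with the lowest production wage. Then $\Psi_{jn}\le Cw_l^{-\theta}$ for all $j$ and $n$, while $\Psi_{ln}\ge A_{lln}w_l^{-\theta}$. Thus $\psi_{lln}\ge c$, and (19) gives $v_l\ge c$. It follows that $M_l\ge c$, and therefore $X_{ln}\ge cY_n$ for every $n$. The value of the demand for production labor in $l$ is thus at least $c$. The value of its supply is at most $w_l\bar L_l$, so $w_l\ge c$.

All production wages now lie in $[c,1]$. Hence $c\le\Psi_{in}\le C$ for all $i$ and $n$, and (19) gives $v_i\ge c$ for all $i$. For small $\tau$, every coordinate of the fixed point therefore exceeds $\tau$. Then $Q_j=\mu$ for all $j$, and (18) forces $\mu=1$. The fixed point solves (6). $\square$

### A.3 Proof of Theorem 3

The construction adapts the familiar symmetric examples of multiplicity in exchange economies (Toda and Walsh, 2017). Each country has one unit of labor and one market. Market $n$ is served by one plan, with $z=0$ and a single line whose marginal cost is $w_n$. Write $m$ for the other country, and put

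$$\chi(x)=\frac{\delta x^{1-s}}{1+\delta x^{1-s}}.$$

For (a), let the plan enter in country $m$, at cost $\delta^{1/(1-s)}w_m$. Let

$$u'(q)=(1+q^\alpha)^{-1/\alpha},\qquad\alpha=(1-s)/s,$$

a member of the constant pass-through family of Mrázová and Neary (2017). Then $r'=(u')^{1/s}$, which is decreasing. For $c<B$ the optimal price is $P=B^{1-s}c^s$, so pass-through equals $s$. The shares of cost and profit in revenue are

$$\frac1{1+q^\alpha}=\Big(\frac cB\Big)^{1-s},\qquad\frac{q^\alpha}{1+q^\alpha}=\Big(\frac\pi B\Big)^{1-s}.$$

Free entry therefore holds exactly when $B_n^{1-s}=w_n^{1-s}+\delta w_m^{1-s}$. The mass of entrants is then determined by the requirement that total revenue equal $w_n$. The fraction of this revenue paid to foreign labor is $\chi(w_m/w_n)$.

For (b), take $u'(q)=q^{-1/\sigma}$ and the home cost $(w_n^{1-s}+\delta w_m^{1-s})^{1/(1-s)}$. Free entry again determines $B_n$, and the budget determines the mass of entrants. Operating profit is a fraction $1/\sigma$ of revenue, so the fraction of revenue paid to foreign labor is $\chi(w_m/w_n)/\sigma$.

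In both cases the labor markets clear if and only if the two cross-border payments are equal. With $x=w_2/w_1$, this condition is $\chi(x)=x\chi(1/x)$, which simplifies to (7). Every such equilibrium is connected.

Let $H(x)=x^{1-s}-x^s-\delta(x-1)$, with $0<s<1/2$ and $0<\delta<1-2s$. Then $H(1)=0$ and $H'(1)>0$, whereas $H(0)=\delta>0$ and $H(x)\to-\infty$ as $x\to\infty$. Thus $H$ has a root in $(0,1)$ and another in $(1,\infty)$.

Finally, take $s=0$ and $\delta=1$ in (b), so that the fixed cost is $w_n+w_m$. Then (7) holds for every $x>0$. $\square$

## References

Allen, T., C. Arkolakis, and X. Li (2024). On the equilibrium properties of spatial models. *American Economic Review: Insights* 6, 472–489.

Allen, T., C. Arkolakis, and Y. Takahashi (2020). Universal gravity. *Journal of Political Economy* 128, 393–433.

Alvarez, F. and R. E. Lucas (2007). General equilibrium analysis of the Eaton–Kortum model of international trade. *Journal of Monetary Economics* 54, 1726–1768.

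Antràs, P., T. C. Fort, and F. Tintelnot (2017). The margins of global sourcing: Theory and evidence from US firms. *American Economic Review* 107, 2514–2564.

Arkolakis, C., N. Ramondo, A. Rodríguez-Clare, and S. Yeaple (2018). Innovation and production in the global economy. *American Economic Review* 108, 2128–2173.

Bernard, A. B., S. J. Redding, and P. K. Schott (2007). Comparative advantage and heterogeneous firms. *Review of Economic Studies* 74, 31–66.

Codenotti, B., B. McCune, S. Penumatcha, and K. Varadarajan (2005). Market equilibrium for CES exchange economies: Existence, multiplicity, and computation. In *Proceedings of FSTTCS 2005*.

Dhingra, S. and J. Morrow (2019). Monopolistic competition and optimum product diversity under firm heterogeneity. *Journal of Political Economy* 127, 196–232.

Jain, K. and K. Varadarajan (2006). Equilibria for economies with production: Constant-returns technologies and production planning constraints. In *Proceedings of SODA 2006*.

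Krugman, P. (1979). Increasing returns, monopolistic competition, and international trade. *Journal of International Economics* 9, 469–479.

Krugman, P. and A. J. Venables (1995). Globalization and the inequality of nations. *Quarterly Journal of Economics* 110, 857–880.

Kucheryavyy, K., G. Lyn, and A. Rodríguez-Clare (2023). Grounded by gravity: A well-behaved trade model with industry-level economies of scale. *American Economic Journal: Macroeconomics* 15, 372–412.

Mas-Colell, A. (1991). On the uniqueness of equilibrium once again. In W. Barnett et al. (Eds.), *Equilibrium Theory and Applications*. Cambridge University Press.

Mrázová, M. and J. P. Neary (2017). Not so demanding: Demand structure and firm behavior. *American Economic Review* 107, 3835–3874.

Spence, M. (1976). Product selection, fixed costs, and monopolistic competition. *Review of Economic Studies* 43, 217–235.

Toda, A. A. and K. J. Walsh (2017). Edgeworth box economies with multiple equilibria. *Economic Theory Bulletin* 5, 65–80.

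Toda, A. A. and K. J. Walsh (2024). Recent advances on uniqueness of competitive equilibrium. arXiv:2402.00998.

Zhelobodko, E., S. Kokovin, M. Parenti, and J.-F. Thisse (2012). Monopolistic competition: Beyond the constant elasticity of substitution. *Econometrica* 80, 2765–2784.
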